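\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\sth}{^{(\sigma)}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\eps}{\varepsilon}

\title{Sampling probabilities under strong selection:\\
a short proof of the full asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

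\begin{document}
\maketitle

\begin{abstract}
The sampling probabilities of a stationary Wright--Fisher diffusion have no
known closed form when mutation is parent-dependent. Favero and Jenkins
characterised the coefficients of their asymptotic expansion as the selective
advantage of one allele tends to infinity. We give a short, self-contained
proof of this theorem. It includes the existence of the expansion, which the
original argument takes as given. The recursions for the coefficients are read
off from the action of the generator on a monomial, and existence follows from
a rough bound that the same recursions improve by one order at a time. The
argument also allows the unfit alleles to have different fitnesses, and shows
that these enter at the first correction term.
\end{abstract}

\section{Introduction}

The \emph{Wright--Fisher (WF) diffusion} describes how allele frequencies
change in a large population under genetic drift, mutation, and selection. Its
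stationary moments are the \emph{sampling probabilities}, which serve as
likelihoods for samples from the population. They can be written as explicit
integrals under parent-independent mutation (PIM), but in general they are
known only through an infinite linear system.

We consider $d\geq2$ alleles, a mutation parameter $\theta>0$, and an
irreducible mutation probability matrix $P$. Allele $1$, the \emph{fit} allele,
has selection parameter $\sigma\to\infty$. The other alleles are \emph{unfit}
and, until Section~\ref{sect:unfit}, have selection parameter $0$. The main
theorem of Favero and Jenkins \cite[Thm~4.4]{FJ} gives boundary conditions and
recursions that determine every coefficient in the expansion of the sampling
probability in powers of $1/\sigma$. We prove it here as
Theorem~\ref{thm:main}.

The proof in \cite{FJ}, the only one we know of, inserts a series with unknown
coefficients into a genealogical recursion \cite{Fearnhead,KN}. This gives an
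intermediate recursion for the coefficients, which is brought to its final form
by repeated use of a separate consistency lemma. That lemma expresses the fact
that frequencies sum to one. We use this fact at the outset, to rewrite three
affine functions on the simplex. The final recursions then appear directly, as
exact identities at each $\sigma$, and neither the intermediate recursion nor
the lemma is needed.

The exact identities also show that the expansion exists, a point that
\cite{FJ} establishes for two alleles and otherwise assumes. They turn any
error bound valid for all samples into one that is better by a factor
$1/\sigma$. We may therefore start from an estimate that is wrong by a power of
$\sigma$, provided the power is the same for all samples. No genealogy,
diffusion limit, or stationary density is involved.

Section~\ref{sect:stationary} provides this estimate, and
Section~\ref{sect:expansion} completes the proof. The rest of the paper draws
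consequences. We obtain the Gamma limit of the stationary distribution
(Corollary~\ref{cor:gamma}) and a brief derivation of the PIM formula of
\cite{FJ} (Proposition~\ref{prop:PIM}). In Section~\ref{sect:unfit} we answer
the question in \cite[Remark~4.3]{FJ} of whether the higher coefficients depend
on the fitnesses of the unfit alleles.

Let us finally place the argument among earlier work. For two alleles,
strong-selection asymptotics were obtained from Kummer's function by Wakeley
\cite{Wakeley} and by Fan and Wakeley \cite{FW}. The recent duality of Sant,
Jenkins, and Ruggiero \cite{SJR} treats any number of alleles, under PIM. From
\cite{FJ} we take the scaling, the form of the recursions, and the idea of
handling an all-fit sample through the equation for a sample with one
individual fewer. Jenkins and Song \cite{JS} used the generator to organise an
expansion to all orders for strong recombination. Bounding stationary
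expectations with test functions is a standard method, see e.g.\ \cite{GZ}, as
is improving a rough estimate by iteration.

\section{Stationary moments}
\label{sect:stationary}

The WF diffusion takes values in
$\Delta=\{\x\in[0,1]^d:\sum_{i}x_i=1\}$ and has generator $\mathcal{L}$ given by
\begin{equation}
\label{eq:generator}
2\mathcal{L}
=\sum_{i,j=1}^d x_i(\delta_{ij}-x_j)\frac{\partial^2}{\partial x_i\partial x_j}
+\sum_{i=1}^d\big[\theta(\x P)_i-\theta x_i+\sigma x_i(\delta_{1i}-x_1)\big]
\frac{\partial}{\partial x_i},
\end{equation}
where $(\x P)_i=\sum_{j}x_jP_{ji}$; see \cite[Ch.~10]{EK}. Let $\X$ have its
stationary distribution, which exists and is unique for irreducible $P$
\cite{Shiga}. The proof of the main theorem uses only that
$\E{\mathcal{L}f(\X)}=0$ for every polynomial $f$.

For a sample configuration $\n\in\mathbb{N}^d$, with
$\mathbb{N}=\{0,1,\dots\}$, we always write
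\[
N=n_1+\dots+n_d,\qquad m=N-n_1
\]
for the sample size and the number of unfit individuals. The sampling
probability is $q\sth(\n)=\E{\X^{\n}}$, where $\x^{\n}=\prod_i x_i^{n_i}$. We
denote the unit vectors by $\e_i$ and the rising factorial by
$(a)_k=a(a+1)\cdots(a+k-1)$. Terms involving a configuration with a negative
entry always have coefficient zero below, and are omitted. All $\mathcal{O}$
estimates are for $\sigma\to\infty$, with constants that may depend on
everything except $\sigma$.

Applied to $\x^{\n}$, the second-order part of \eqref{eq:generator} gives
$\sum_i n_i(n_i-1)\x^{\n-\e_i}-N(N-1)\x^{\n}$, the mutation part gives
$\theta\sum_i n_i(\x P)_i\x^{\n-\e_i}-\theta N\x^{\n}$, and the selection part
gives $\sigma(n_1-Nx_1)\x^{\n}$. Hence
\begin{equation}
\label{eq:moments}
\E{\big\{N(N-1+\theta)+\sigma(NX_1-n_1)\big\}\X^{\n}}
=\sum_{i=1}^d n_i\,\E{\big\{n_i-1+\theta(\X P)_i\big\}\X^{\n-\e_i}}.
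\end{equation}
This is a form of the classical sampling recursion \cite{Fearnhead,KN}.

\begin{lemma}
\label{lem:rough}
For every $\n\in\mathbb{N}^d$, we have
$\sigma^m q\sth(\n)=\mathcal{O}(\sigma^{d-1})$.
\end{lemma}

\begin{proof}
Put $y=1-x_1$ and $Y=1-X_1$. For integers $r\geq1$, \eqref{eq:generator} gives
\[
2\mathcal{L}y^r=ry^{r-1}\big[(r-1+\theta-\sigma y)x_1-\theta(\x P)_1\big].
\]
Since $(\x P)_1\geq0$, taking expectations yields
$\sigma\E{X_1Y^r}\leq(r-1+\theta)\E{X_1Y^{r-1}}$. Therefore
\begin{equation}
\label{eq:one_fit}
q\sth(\n+\e_1)\leq\E{X_1Y^m}\leq(\theta)_m\,\sigma^{-m}.
\end{equation}
Next apply \eqref{eq:moments} to $\n+\e_i$. Its right-hand side is a sum of
nonnegative terms, and keeping only the one containing $P_{ji}$ shows that
\begin{equation}
\label{eq:one_step}
\theta P_{ji}\,q\sth(\n+\e_j)\leq(N+1)(N+\theta+\sigma)\,q\sth(\n+\e_i).
\end{equation}
By irreducibility, each allele $j$ leads to allele $1$ in at most $d-1$
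mutations. Using \eqref{eq:one_step} along such a path, and then
\eqref{eq:one_fit}, we get $q\sth(\n+\e_j)=\mathcal{O}(\sigma^{d-1-m})$. The sum
of these probabilities over $j=1,\dots,d$ is $q\sth(\n)$.
\end{proof}

\section{Sampling probabilities}
\label{sect:sampling}

\subsection{The expansion for general mutation}
\label{sect:expansion}

The following is \cite[Thm~4.4]{FJ}, with the existence of the expansion
included in the conclusion. We set $\tq_{-1}=\tq_{-2}=0$.

\begin{theorem}
\label{thm:main}
There are coefficients $\tq_k(\n)$, not depending on $\sigma$, such that for
all $\n\in\mathbb{N}^d$ and $K\geq0$,
\begin{equation}
\label{eq:expansion}
q\sth(\n)=\frac{1}{\sigma^{m}}\left\{\sum_{k=0}^K\frac{\tq_k(\n)}{\sigma^k}
+\mathcal{O}\left(\frac{1}{\sigma^{K+1}}\right)\right\}.
\end{equation}
The coefficients with $k\geq0$ and $\n\neq\zero$ form the unique solution of
the following system.
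\begin{enumerate}[(I)]
\item For one fit individual,
\[
\tq_k(\e_1)=\ind{k=0}-\sum_{i=2}^d\tq_{k-1}(\e_i).
\]
\item For one unfit individual, of type $i=2,\dots,d$,
\[
\tq_k(\e_i)=\ind{k=0}\theta P_{1i}
-\theta\sum_{j=2}^d(\delta_{ij}+P_{1i}-P_{ji})\tq_{k-1}(\e_j)
+\sum_{j=2}^d\tq_{k-1}(\e_i+\e_j).
\]
\item For an all-fit sample with $n_1>1$,
\begin{align*}
\tq_k(n_1\e_1)={}&\tq_k((n_1-1)\e_1)-\theta(1-P_{11})\tq_{k-1}((n_1-1)\e_1)\\
&+\sum_{j=2}^d(n_1-2+\theta P_{j1})\tq_{k-2}((n_1-2)\e_1+\e_j).
\end{align*}
\item For any sample with $N>1$,
\begin{align*}
m\,\tq_k(\n)={}&\sum_{i=2}^d n_i(n_i-1+\theta P_{1i})\tq_k(\n-\e_i)\\
&+\big[n_1(n_1-1+\theta P_{11})-N(N-1+\theta)\big]\tq_{k-1}(\n)\\
&+\sum_{i,j=2}^d n_i\theta(P_{ji}-P_{1i})\tq_{k-1}(\n-\e_i+\e_j)
+N\sum_{i=2}^d\tq_{k-1}(\n+\e_i)\\
&+\sum_{j=2}^d n_1(n_1-1+\theta P_{j1})\tq_{k-2}(\n-\e_1+\e_j).
\end{align*}
\end{enumerate}
\end{theorem}

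\begin{proof}
Let $\eps=1/\sigma$ and $u(\n)=\sigma^m q\sth(\n)$, so that $u(\zero)=1$.

\medskip\noindent
\emph{Exact identities.} On $\Delta$ we have
\begin{align*}
Nx_1-n_1&=m-N\textstyle\sum_{j=2}^d x_j,\\
(\x P)_i&=P_{1i}+\textstyle\sum_{j=2}^d(P_{ji}-P_{1i})x_j,\qquad i=2,\dots,d,\\
n_1-1+\theta(\x P)_1&=\textstyle\sum_{j=1}^d(n_1-1+\theta P_{j1})x_j.
\end{align*}
With these substitutions, \eqref{eq:moments} multiplied by $\sigma^{m-1}$ reads
\begin{equation}
\label{eq:exact}
\begin{aligned}
m\,u(\n)={}&\sum_{i=2}^d n_i(n_i-1+\theta P_{1i})u(\n-\e_i)\\
&+\eps\big[n_1(n_1-1+\theta P_{11})-N(N-1+\theta)\big]u(\n)\\
&+\eps\sum_{i,j=2}^d n_i\theta(P_{ji}-P_{1i})u(\n-\e_i+\e_j)
+\eps N\sum_{i=2}^d u(\n+\e_i)\\
&+\eps^2\sum_{j=2}^d n_1(n_1-1+\theta P_{j1})u(\n-\e_1+\e_j).
\end{aligned}
\end{equation}
For $\n=\ell\e_1$ with $\ell\geq1$, making only the third substitution in
\eqref{eq:moments} and dividing by $\ell\sigma$ gives
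\begin{equation}
\label{eq:exact_fit}
u((\ell+1)\e_1)=\big[1-\eps\theta(1-P_{11})\big]u(\ell\e_1)
+\eps^2\sum_{j=2}^d(\ell-1+\theta P_{j1})u((\ell-1)\e_1+\e_j).
\end{equation}
Lastly, $\sum_i\E{X_i}=1$ says that
\begin{equation}
\label{eq:exact_one}
u(\e_1)=u(\zero)-\eps\sum_{i=2}^d u(\e_i).
\end{equation}

\noindent
\emph{Existence.} We show by induction on the integer $K\geq1-d$ that
\begin{equation}
\label{eq:claim}
\text{every $u(\n)$ is a polynomial in $\eps$ plus $\mathcal{O}(\eps^K)$.}
\end{equation}
For $K=1-d$ this is Lemma~\ref{lem:rough}, with the zero polynomial. Suppose it
holds for $K$, and let $\n\neq\zero$. Use \eqref{eq:exact} if $m\geq1$, and
\eqref{eq:exact_fit} or \eqref{eq:exact_one} if $m=0$. This writes $u(\n)$ as a
finite linear combination, with constant coefficients, of values of $u$ at
samples of size $N-1$ and of terms $\eps u(\cdot)$ and $\eps^2u(\cdot)$. By
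hypothesis, the terms with a factor $\eps$ or $\eps^2$ are polynomials plus
$\mathcal{O}(\eps^{K+1})$. Induction on $N$, starting from $u(\zero)=1$, now
gives \eqref{eq:claim} for $K+1$.

The coefficients of degree less than $K$ in \eqref{eq:claim} are uniquely
determined, so they do not change as $K$ increases. This proves
\eqref{eq:expansion}, with $\tq_k(\zero)=\ind{k=0}$.

\medskip\noindent
\emph{Characterisation.} The coefficient of $\eps^k$ in \eqref{eq:exact_one} is
(I), and in \eqref{eq:exact_fit} with $\ell=n_1-1$ it is (III). In
\eqref{eq:exact} it is (II) for $\n=\e_i$, $i\geq2$, and (IV) for $N>1$. The
solution is unique because (I)--(III), together with (IV) for $m\geq1$, express
each $\tq_k(\n)$ through coefficients with lexicographically smaller $(k,N)$.
\end{proof}

\begin{remark}
If \eqref{eq:expansion} is assumed, as in \cite{FJ}, then the exact identities
and the last paragraph are the entire proof. The identities alone do not imply
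\eqref{eq:expansion}, however, since they also hold for reducible $P$. If
$P_{22}=1$, the point mass at $\e_2$ is stationary and has $u(m\e_2)=\sigma^m$.
Lemma~\ref{lem:rough} excludes such behaviour by giving an exponent that does
not depend on the sample.
\end{remark}

\subsection{The Gamma limit}

The leading coefficient was identified in \cite{FJ} as a moment of independent
Gamma variables. Now that the remainder is controlled, the stationary
distributions themselves are seen to converge for every irreducible $P$.

\begin{corollary}
\label{cor:gamma}
We have $\tq_0(\n)=\prod_{i=2}^d(\theta P_{1i})_{n_i}$. As $\sigma\to\infty$,
the vector $(\sigma X_2,\dots,\sigma X_d)$ converges in distribution to a
vector of independent $\mathrm{Gamma}(\theta P_{1i},1)$ variables, where shape
$0$ means the point mass at $0$.
\end{corollary}

\begin{proof}
The stated product equals $1$ when $m=0$, and satisfies
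\begin{equation}
\label{eq:gamma_step}
n_i(n_i-1+\theta P_{1i})\tq_0(\n-\e_i)=n_i\tq_0(\n),\qquad i=2,\dots,d.
\end{equation}
It therefore solves (I)--(IV) for $k=0$. By \eqref{eq:expansion} with $n_1=0$,
all mixed moments of $(\sigma X_2,\dots,\sigma X_d)$ converge to those of the
Gamma vector. That law is determined by its moments, since its moment
generating function is finite near the origin.
\end{proof}

\subsection{Parent-independent mutation}

The next formula is \cite[Prop.~4.6]{FJ}, proved there by checking each of
(I)--(IV) inductively. Pooling the unfit alleles reduces it to the two-allele
calculation of \cite[Sect.~4.1]{FJ}.

\begin{proposition}
\label{prop:PIM}
Suppose $P_{ij}=Q_j>0$ for all $i,j$. Put $a=\theta(1-Q_1)$, $b=\theta Q_1$, and
\[
r_k(\n)=\frac{(a+m)_k(1-b-n_1)_k}{k!},\qquad s_k=\frac{(a)_k(1-b)_k}{k!}.
\]
Then $\tq_k(\n)=\tq_0(\n)r_k(\n)-\sum_{\ell=0}^{k-1}s_{k-\ell}\,\tq_\ell(\n)$
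for all $k\geq0$.
\end{proposition}

\begin{proof}
Under PIM the stationary density is proportional to
$e^{\sigma x_1}\prod_i x_i^{\theta Q_i-1}$ \cite{BEG,Wright}. Thus $Y=1-X_1$
has density proportional to $e^{-\sigma y}y^{a-1}(1-y)^{b-1}$ and is independent
of $(X_2,\dots,X_d)/Y$, which is
$\mathrm{Dirichlet}(\theta Q_2,\dots,\theta Q_d)$ and has mixed moments
$\tq_0(\n)/(a)_m$. It follows that
\[
I(a,b)\,u(\n)=\tq_0(\n)\,I(a+m,b+n_1),\qquad
I(\alpha,\beta)=\frac{\sigma^\alpha}{\Gamma(\alpha)}
\int_0^1e^{-\sigma y}y^{\alpha-1}(1-y)^{\beta-1}\,dy.
\]
The integral over $[1/2,1]$ is exponentially small. Taylor's formula for
$(1-y)^{\beta-1}$ on $[0,1/2]$ then gives, as in Watson's lemma,
\[
I(\alpha,\beta)=\sum_{k=0}^K\frac{(\alpha)_k(1-\beta)_k}{k!}\,\eps^k
+\mathcal{O}(\eps^{K+1}).
\]
Comparing coefficients of $\eps^k$ proves the formula.
\end{proof}

\section{Selection among the unfit alleles}
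\label{sect:unfit}

Now give the unfit alleles fixed real selection parameters
$\sigma_2,\dots,\sigma_d$. The term $\sigma x_i(\delta_{1i}-x_1)$ in
\eqref{eq:generator} becomes $x_i(\sigma_i-\sum_{j=1}^d\sigma_jx_j)$, with
$\sigma_1=\sigma$. Write $S(\boldsymbol{v})=\sum_{j=2}^d\sigma_jv_j$.

\begin{proposition}
\label{prop:unfit}
Theorem~\ref{thm:main} remains true after adding
\[
S(\n)\tq_{k-1}(\n)-N\sum_{j=2}^d\sigma_j\tq_{k-2}(\n+\e_j)
\]
to the right-hand sides of \textup{(II)}, where $\n=\e_i$, and \textup{(IV)},
and adding $-\sum_{j=2}^d\sigma_j\tq_{k-2}((n_1-1)\e_1+\e_j)$ to that of
\textup{(III)}. In particular, $\tq_0$ is unchanged, while
\[
\tq_1(\n)=\tq_1(\n)\big|_{\sigma_2=\dots=\sigma_d=0}
+\tq_0(\n)\sum_{j=2}^d\sigma_jn_j.
\]
\end{proposition}

\begin{proof}
Let $c=\max_{j\geq2}|\sigma_j|$ and take $\sigma>c$. The expression for
$2\mathcal{L}y^r$ gains the term $ry^{r-1}x_1S(\x)\leq rcx_1y^r$, so
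\eqref{eq:one_fit} holds with $\sigma-c$ in place of $\sigma$ on the right. The
braces on the left of \eqref{eq:moments} gain $NS(\X)-S(\n)\leq2cN$, so
\eqref{eq:one_step} holds with the factor $N+\theta+\sigma+2c$ in place of
$N+\theta+\sigma$. Lemma~\ref{lem:rough} follows as before.

The right-hand sides of \eqref{eq:exact} and \eqref{eq:exact_fit} gain,
respectively,
\[
\eps S(\n)u(\n)-\eps^2N\sum_{j=2}^d\sigma_ju(\n+\e_j)
\qquad\text{and}\qquad
-\eps^2\sum_{j=2}^d\sigma_ju(\ell\e_1+\e_j).
\]
Every new term has a factor $\eps$ or $\eps^2$, so the rest of the proof of
Theorem~\ref{thm:main} applies unchanged.

The equations for $k=0$ are unaffected. The change $D(\n)$ in $\tq_1(\n)$ is
zero for $m=0$, and for $m\geq1$ it is determined by
\[
mD(\n)=\sum_{i=2}^d n_i(n_i-1+\theta P_{1i})D(\n-\e_i)+S(\n)\tq_0(\n).
\]
By \eqref{eq:gamma_step} and the identity
$\sum_{i=2}^d n_iS(\n-\e_i)=(m-1)S(\n)$, the solution is
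$D(\n)=S(\n)\tq_0(\n)$.
\end{proof}

\begin{remark}
The dependence on $\sigma_2,\dots,\sigma_d$ is present even for $d=2$. In that
case the model depends on selection only through $\sigma-\sigma_2$, and the new
term comes from
\[
(\sigma-\sigma_2)^{-n_2}
=\sigma^{-n_2}\big(1+n_2\sigma_2/\sigma+\mathcal{O}(\sigma^{-2})\big).
\]
The independence of $\sigma_2$ stated for two alleles in
\cite[Remark~4.3]{FJ} thus holds when the expansion is taken in powers of
$1/(\sigma-\sigma_2)$.
\end{remark}

\end{document}
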